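\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=3cm]{geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\sE}{\mathsf E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cY}{\mathcal Y}
\newcommand{\vk}{\varkappa}
\newcommand{\ve}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\Om}{\Omega}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Fourier integral in Widom domains\\ without the Direct Cauchy Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Yuditskii constructed a Fourier integral in Widom domains $\C\setminus\sE$, $\sE\subset\R_+$, under the Direct Cauchy Theorem (DCT). We prove that the same formula defines a unitary transform in every such Widom domain, with or without DCT, for almost every character. The Widom condition is necessary for this. An example shows that exceptional characters do occur, and that the measure in the integral may have atoms for almost every character.
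\end{abstract}

\section{Introduction}

Let $\sE=\R_+\setminus\bigcup_{j\ge1}(a_j,b_j)$ be closed and unbounded, $0\in \sE$, and let all boundary points of $\Om=\C\setminus\sE$, including infinity, be regular. Fix $\la_*<0$. We write $G(\la,\mu)$ for the Green function and $\Phi_\mu$ for the complex Green function, $|\Phi_\mu|=e^{-G(\cdot,\mu)}$. A multivalued function is identified with a fixed branch in $\C\setminus\R_+$; for $\mu<0$ we take $\Phi_\mu>0$ on $(\mu,0)$.

The group of characters $\pi_1(\Om)^*$ is a product of circles $\R/\mathbb Z$, one for each gap. Its Haar measure is denoted by $d\al$, and the character of $\Phi_\mu$ by $\beta_\mu$. The Hardy space $H^p_\Om(\al)$ consists of the analytic functions $F$ with character $\al$ for which $|F|^p$ has a harmonic majorant ($F$ is bounded if $p=\infty$). In $H^2_\Om(\al)$ the squared norm is the value of the least majorant at $\la_*$.

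\begin{theorem}[Widom \cite{W}, see \cite{H}]\label{thW}
Let $1\le p\le\infty$, $\mu\in\Om$, and let $c_j$ be the critical points of $G(\cdot,\mu)$. The spaces $H^p_\Om(\al)$ are nontrivial for all $\al$ if and only if $\sum G(c_j,\mu)<\infty$. In this case
\[
\inf_\al\ \sup\{|W(\mu)|:\ W\in H^\infty_\Om(\al),\ |W|\le1\}=e^{-\sum G(c_j,\mu)}.
\]
\end{theorem}

Such domains are said to be of Widom type. Let $L^2_{\partial\Om}$ be the space of functions on the two sides of $\sE$ with the norm
\[
\|F\|^2=\frac1{2\pi}\int_\sE\big(|F(\xi+i0)|^2+|F(\xi-i0)|^2\big)\frac{d\xi}{\sqrt\xi}.
\]
The Smirnov class functions with character $\al$ and finite norm form a subspace $E^2(\al)$, with reproducing kernel $k^\al(\la,\la')$. In a Widom domain, multiplication by a fixed outer function maps the spaces $H^2_\Om(\al)$ unitarily onto the spaces $E^2(\al+\al_0)$, where $\al_0$ is its character, see \cite[Sect.~1]{Y}. DCT says that the Cauchy formula is valid for all Smirnov class functions with integrable boundary values. It holds if and only if $k^\al(\la_*,\la_*)$ is continuous in $\al$ \cite{H}.

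The Martin function at infinity is
\[
M(\la)=\lim_{\mu\to-\infty}\frac{G(\la,\mu)}{G(\la_*,\mu)},\qquad M(\la_*)=1 .
\]
Let $\theta$ be analytic with $\operatorname{Im}\theta=M$ and $\theta=iM$ on $\R_-$. The function $e^{ix\theta}$ is inner for $x>0$, and its character is denoted by $\eta x$. For a fixed $\al$ consider the decreasing chain
\[
H_x=e^{ix\theta}E^2(\al-\eta x),\quad x\in\R,\qquad H_{x+0}=\operatorname{clos}\bigcup_{y>x}H_y .
\]
The kernels of these spaces are denoted by $k_x$ and $k_{x+0}$. The size of the jump at $x$ depends only on $\al-\eta x$, and we write
\[
d(\al-\eta x)=\dim(H_x\ominus H_{x+0}).
\]
The chain is left continuous: if $F\in H_y$ for all $y<x$, then the functions $e^{-iy\theta}F$ have equal norms and converge locally uniformly to $e^{-ix\theta}F$. Thus there is a positive measure $\vk^\al$ on $\R$ such that
\begin{equation}\label{kappa}
\vk^\al([x,\infty))=s(x):=k_x(\la_*,\la_*)=e^{-2x}k^{\al-\eta x}(\la_*,\la_*).
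\end{equation}

The first main theorem of Yuditskii's paper \cite{Y} states that, \emph{under DCT}, this measure is continuous and the chain is diagonalized by the Fourier integral \eqref{F} below, for every $\al$. Bessonov, Luki\'c and Yuditskii \cite{BLY} constructed Fourier transforms for arbitrary unbounded $\sE\subset\R$, again under the Widom condition and DCT. Both works rest on the continuity of the kernels. Without DCT the chain can have jumps \cite{Y12}.

Volberg and Yuditskii \cite{VY} proved that in any Widom domain the duality of Hardy spaces which is equivalent to DCT survives for almost every character; see \cite{DY,DLS} for applications to Schr\"odinger operators. This does not give a Fourier integral, which depends on \emph{all} points of the line $\al-\eta x$. In fact, we will see that almost every line may meet the set $\{d\ne0\}$. Nevertheless, DCT can be removed.

\begin{theorem}\label{th1}
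Let $\Om$ be of Widom type. For every character $\al$ the limit
\begin{equation}\label{v}
v_\al(\la)=\lim_{\mu\to-\infty}\frac{k^\al(\la,\mu)}{k^\al(\la_*,\mu)}
\end{equation}
exists. Put $\psi(x,\la)=e^{ix(\theta(\la)-\theta(\la_*))}v_{\al-\eta x}(\la)$. For almost every $\al$ the transform
\begin{equation}\label{F}
(\cF^\al f)(\la)=\int_{\R}f(x)\psi(x,\la)\,d\vk^\al(x),
\end{equation}
defined first for $f$ with support bounded from below, extends to a unitary operator from $L^2(d\vk^\al)$ onto $L^2_{\partial\Om}$. For every $x\in\R$ it maps $L^2([x,\infty),d\vk^\al)$ onto $e^{ix\theta}E^2(\al-\eta x)$. In particular, $d(\al-\eta x)\le1$ for all $x\in\R$.
\end{theorem}

Compared with \cite{Y}, there are two differences: a null set of characters is excluded, and $\vk^\al$ may have atoms. Neither can be avoided, although a mild condition on $\sE$ rules out the atoms.

\begin{theorem}\label{th2}
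{\rm(a)} If $\Om$ is of Widom type and $\int_\sE\frac{d\xi}{1+\xi}=\infty$, then $\vk^\al$ is continuous for almost every $\al$.

{\rm(b)} Let
\begin{equation}\label{ex}
\sE=[0,1]\cup\bigcup_{j\ge1}[r_j,r_j+r_j^{-3}],\qquad r_j=\exp(2^j).
\end{equation}
Then $\Om$ is regular and of Widom type, and $\vk^\al$ has an atom for almost every $\al$. Moreover, $d(\al)\ge2$ for some $\al$. For such $\al$ no unitary operator, defined on a scalar space $L^2(d\vk)$, maps $L^2([x,\infty),d\vk)$ onto $H_x$ for all $x$.
\end{theorem}

\begin{remark}
The Widom condition cannot be weakened. If $H^2_\Om(\al)\ne\{0\}$ on a set $A$ of full measure, then $A+A$ is the whole group. Taking products, we see that all spaces $H^1_\Om(\al)$ are nontrivial, and Theorem \ref{thW} applies. As in \cite{Y}, we deal only with semibounded sets. Our method uses this assumption, and we do not obtain a version without DCT for the two-sided sets of \cite{BLY}.
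\end{remark}

Following \cite{Y}, we approximate the chain $H_x$ by discrete chains generated by $\Phi_\mu$, $\mu\to-\infty$. In Section 2 we rewrite them as strings in the sense of Krein \cite{KK} and pass to the limit by compactness. The limit string shows that a jump of dimension at least two forces $k_x(\la,\la)/k_{x+0}(\la,\la)$ to grow faster than $\la^2$. The main new step, Lemma \ref{main}, excludes such growth for almost every $\al$. It plays a role similar to that of Minami's estimate for random operators \cite{Mi}. Its proof adapts two known devices: directional convexity from the theory of stochastic orders \cite{SS}, and successive splitting along segments, as in the construction of laminates \cite{P}.

\section{Reproducing kernels and the limit string}

In Sections 2--4 the domain is of Widom type. We use the following standard facts.
\begin{itemize}
\item $k^\al(\la,\la)$ is bounded from above uniformly in $\al$ and locally uniformly in $\la$. By Theorem \ref{thW}, $\inf_\al k^\al(\la,\la)>0$ for each $\la$.
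\item $E^2(\al)$ is invariant under $F\mapsto\overline{F(\bar\la)}$, so the kernel is real for negative arguments.
\item The kernel is a Borel function of $\al$, since its quadratic forms are upper semicontinuous by normality.
\item $\Phi_\mu/(\la-\mu)$ is a bounded outer function. If $F\in E^2(\al)$ and $F(\mu)=0$, then $F/\Phi_\mu\in E^2(\al-\beta_\mu)$ and $F/(\la-\mu)\in E^2(\al)$.
\end{itemize}
We also use the continuity of translations: if $g_N\to g$ in $L^1(d\al)$ and $\beta_N\to\beta$, then
\begin{equation}\label{tr}
g_N(\cdot-\beta_N)\to g(\cdot-\beta)\quad\text{in }L^1(d\al).
\end{equation}

For $\mu<0$ the function $F=k^\al(\cdot,\mu)$ has no zeros in $\C\setminus\R_+$. Indeed, if $F(\la_1)=0$, then $F\cdot\frac{\la-\mu}{\la-\la_1}$ lies in $E^2(\al)$ and is orthogonal to $F$. This is impossible, since on $\sE$ the factor $\frac{\xi-\mu}{\xi-\la_1}$ is either positive or has imaginary part of constant sign. Hence $F>0$ on $\R_-$.

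Next we recall the discrete basis \cite{SY,VY}. For $n\in\mathbb Z$ put
\[
e_n=\Phi_\mu^n\,\frac{k^{\al-n\beta_\mu}(\cdot,\mu)}{\sqrt{k^{\al-n\beta_\mu}(\mu,\mu)}} .
\]
These functions are positive on $(\mu,0)$. The system $\{e_j\}_{j\ge n}$ is an orthonormal basis of $\Phi_\mu^nE^2(\al-n\beta_\mu)$, because a function orthogonal to it vanishes at $\mu$ to infinite order. Denote the kernel of this space by $k_{\mu,n}$. Multiplication by $(\la-\mu)^{-1}$ is bounded and self-adjoint, and it maps the $n$-th space into the $(n-1)$-st. Therefore
\[
\frac{e_n}{\la-\mu}=p_ne_{n-1}+p'_ne_n+p_{n+1}e_{n+1}
\]
with bounded real coefficients, and comparison of the leading terms at $\mu$ gives $p_n>0$. Summing, we get for $\la'<0$
\begin{equation}\label{CD}
\Big(\frac1{\la-\mu}-\frac1{\la'-\mu}\Big)k_{\mu,n}(\la,\la')=p_n\big(e_{n-1}(\la)e_n(\la')-e_n(\la)e_{n-1}(\la')\big).
\end{equation}

\begin{lemma}\label{lv}
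The limit \eqref{v} exists for every $\al$. It is analytic in $\la$, and it is bounded uniformly in $\al$ on compact subsets of $\Om$.
\end{lemma}

\begin{proof}
Fix $\mu_1<\la_*$. By \eqref{CD} with the pole $\mu_1$ and $n=0$, the functions $(\la-\mu)k^\al(\la,\mu)$, $\mu<0$, lie in a two-dimensional space. Hence, for $\mu<\mu_1$,
\[
V_\mu(\la):=\frac{(\la-\mu)k^\al(\la,\mu)}{(\la_*-\mu)k^\al(\la_*,\mu)}=V_{\mu_1}(\la)+t(\mu)w(\la),\qquad w(\la)=(\la-\la_*)k^\al(\la,\la_*).
\]
The function $t(\mu)=-V_{\mu_1}(\mu)/w(\mu)$ is continuous. It is injective, since $\mu$ is the only zero of $V_\mu$ on $\R_-$. So it is monotone. Since $V_\mu$ is positive at $\mu_1$ and at $\la_*/2$,
\[
-V_{\mu_1}(\la_*/2)/w(\la_*/2)<t(\mu)<0 .
\]
Thus $V_\mu$ converges as $\mu\to-\infty$, and its limit is $v_\al$. The functions $k^\al(\cdot,\la_*)$ form a normal zero-free family in $\C\setminus\R_+$, bounded from below at $\la_*$. By the Hurwitz theorem, $k^\al(\mu_1,\la_*)$ and $k^\al(\la_*/2,\la_*)$ are bounded from below uniformly in $\al$. This gives the uniform bound.
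\end{proof}

For $N=1,2,\dots$ choose $\mu_N<\la_*$ with $G(\la_*,\mu_N)=1/N$. Then $\mu_N\to-\infty$ and, for each real $x$,
\begin{equation}\label{appr}
\Phi_{\mu_N}^{\lfloor Nx\rfloor}\to e^{ix\theta},\qquad \lfloor Nx\rfloor\beta_{\mu_N}\to\eta x .
\end{equation}
Let $\Lambda$ consist of $\la_*$ and the rational points of $(-\infty,\la_*)$. It is a uniqueness set for all our spaces.

\begin{lemma}\label{strict}
For almost every $\al$ the chain $H_x$ is strictly decreasing.
\end{lemma}

\begin{proof}
It suffices to show that for each $\ve>0$ the Borel set
\[
Z=\{\beta:\ E^2(\beta)=e^{i\ve\theta}E^2(\beta-\eta\ve)\}
\]
is null. Division by $\Phi_\mu$ shows that $Z-\beta_\mu\subset Z$. So, up to null sets, $Z$ is invariant under translation by $\beta_\mu$. By \eqref{tr} and \eqref{appr} the same is true for $\eta\ve$. If $Z$ were not null, there would be a $\beta$ with $\beta-j\eta\ve\in Z$ for all $j\ge0$. Then $k^\beta(\la_*,\la_*)=e^{-2j\ve}k^{\beta-j\eta\ve}(\la_*,\la_*)\to0$, a contradiction.
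\end{proof}

\begin{proposition}\label{string}
For almost every $\al$ there exist a locally finite positive measure $L$ on $(0,\infty)$ and nonnegative nondecreasing functions $U(\cdot,\la)$, $\la\in\Lambda$, such that $U(\cdot,\la_*)=1$ and
\begin{gather}
dU(s,\la)=(\la_*-\la)K(s,\la)\,dL(s),\qquad K(s,\la):=\int_0^sU(t,\la)\,dt>0,\label{st}\\
k_x(\la,\la')=\int_0^{s(x)}U(s,\la)U(s,\la')\,ds,\qquad x\in\R,\ \la,\la'\in\Lambda.\label{rep}
\end{gather}
Formula \eqref{rep} also holds with $x+0$ in place of $x$.
\end{proposition}

\begin{proof}
By \eqref{tr}, \eqref{appr} and a diagonal argument, along a subsequence of $N$ we have, for almost every $\al$,
\begin{equation}\label{conv}
k_{\mu_N,\lfloor Nx\rfloor}(\la,\la')\to k_x(\la,\la'),\qquad x\in\mathbb Q,\ \la,\la'\in\Lambda .
\end{equation}
Fix such an $\al$. For $\mu=\mu_N$ the numbers $s_n=k_{\mu,n}(\la_*,\la_*)$, $n\in\mathbb Z$, decrease from $\infty$ to $0$, and $s_n-s_{n+1}=e_n(\la_*)^2$. For $\mu<\la\le\la_*$ put
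\[
U_N(s,\la)=\frac{e_n(\la)}{e_n(\la_*)}\quad(s_{n+1}<s\le s_n),\qquad K_N(s,\la)=\int_0^sU_N(t,\la)\,dt .
\]
Then
\begin{equation}\label{repN}
k_{\mu,n}(\la,\la')=\int_0^{s_n}U_N(s,\la)U_N(s,\la')\,ds .
\end{equation}
Let $L_N$ have the positive mass $\big((\la_*-\mu)^2p_ne_{n-1}(\la_*)e_n(\la_*)\big)^{-1}$ at each point $s_n$. Formula \eqref{CD} with $\la'=\la_*$ becomes
\begin{equation}\label{stN}
dU_N(s,\la)=(\la_*-\la)\frac{\la_*-\mu}{\la-\mu}K_N(s,\la)\,dL_N(s).
\end{equation}
In particular, $U_N(\cdot,\la)$ is positive and nondecreasing.

The function $s(x)$ decreases from $\infty$ to $0$, and $k_x(\la,\la_*)>0$. Hence \eqref{conv} and \eqref{repN} show that, on each compact subset of $(0,\infty)$, $K_N(\cdot,\la)$ is bounded from above and away from zero for large $N$. By monotonicity $U_N(\cdot,\la)$ is bounded on bounded intervals, and then by \eqref{stN} the measures $L_N$ are locally bounded.

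By Helly's theorem we may assume that $U_N(\cdot,\la)\to U(\cdot,\la)$ pointwise for all $\la\in\Lambda$, and that $L_N\to L$ vaguely. Then $K_N\to K$ locally uniformly. We obtain \eqref{st}, and \eqref{rep} for rational $x$. Monotone limits in $x$ give the remaining cases.
\end{proof}

We call $\al$ \emph{admissible} if the conclusions of Lemma \ref{strict} and Proposition \ref{string} hold. From \eqref{st} we get
\begin{equation}\label{grow}
U(s,\mu)\ge(\la_*-\mu)L([a,b])K(a,\mu),\qquad 0<a\le b<s,\ \mu\in\Lambda .
\end{equation}

\begin{lemma}\label{jump}
Let $\al$ be admissible and $x\in\R$. Put $s_-=s(x+0)$ and $s_+=s(x)$, and let $\mu\to-\infty$ in $\Lambda$.

{\rm(a)} $\psi(x,\la)=U(s_+-0,\la)$ for $\la\in\Lambda$.

{\rm(b)} If $s_-<s_+$, then $k_{x+0}(\mu,\mu)/k_x(\mu,\mu)\to0$.

{\rm(c)} If $L((s_-,s_+))>0$, then $\mu^2k_{x+0}(\mu,\mu)/k_x(\mu,\mu)\to0$.
\end{lemma}

\begin{proof}
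(a) The value $\psi(x,\la)$ is the limit of $k_x(\la,\mu)/k_x(\la_*,\mu)$. This ratio is the mean of $U(\cdot,\la)$ with respect to the probability measure $U(s,\mu)\,ds/K(s_+,\mu)$ on $(0,s_+)$. Let $\ve>0$. The set of $s<s_+$ where $U(s,\la)<U(s_+-0,\la)-\ve$ is empty or is an interval with endpoints $0$ and $a<s_+$. In the latter case $L([a,b])>0$ for some $b<s_+$, by \eqref{st}. Integrating \eqref{grow} over $(b,s_+)$, we see that the mass $K(a,\mu)/K(s_+,\mu)$ of this interval tends to zero.

(b), (c) We have $L([s_--\ve,s_-])>0$ for all small $\ve>0$. Otherwise all $U(\cdot,\la)$ would be constant on $(s_--\ve,s_-)$. Then \eqref{rep} would give $\dim(H_y\ominus H_{y'})\le1$ for all $x<y<y'$ close to $x$, contrary to strict monotonicity of the chain.

Put $u(\mu)=U(s_-+0,\mu)$. By \eqref{grow},
\[
\frac{K(s_-,\mu)}{u(\mu)}\le\ve+\frac1{(\la_*-\mu)L([s_--\ve,s_-])}.
\]
Therefore $k_{x+0}(\mu,\mu)\le u(\mu)K(s_-,\mu)=o(u(\mu)^2)$. Since $k_x(\mu,\mu)\ge(s_+-s_-)u(\mu)^2$, we get (b). In case (c) choose $[a,b]\subset(s_-,s_+)$ with $L([a,b])>0$. Then $K(a,\mu)\ge(a-s_-)u(\mu)$, and \eqref{grow} on $(b,s_+)$ gives $k_x(\mu,\mu)\ge c\,\mu^2u(\mu)^2$ for large $|\mu|$, with $c>0$.
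\end{proof}

\section{Averaging over the characters}

For $\delta>0$ and $\la<\la_*$ put
\[
\gamma_\delta(\al,\la)=\log\frac{k_0(\la,\la)}{k_\delta(\la,\la)}=2\delta M(\la)+\log\frac{k^\al(\la,\la)}{k^{\al-\eta\delta}(\la,\la)}\ge0 .
\]
The mean of this function is $2\delta M(\la)$. The next lemma says that, to first order in $\delta$, the mean of its excess over $2\log|\la/\la_*|$ is bounded independently of $\la$.

\begin{lemma}[Main lemma]\label{main}
For all $\delta>0$ and $\la<\la_*$,
\begin{equation}\label{ml}
\int\Big(\gamma_\delta(\al,\la)-2\log\frac\la{\la_*}\Big)_+d\al\le2\delta+\frac{\delta^2M(\la)^2}{\log(\la/\la_*)} .
\end{equation}
\end{lemma}

We work first in the finitely connected domain $\Om_n\subset\Om$ in which only the first $n$ gaps are open. Its boundary consists of nondegenerate bands $I_0<I_1<\dots<I_n$, the last one containing infinity. Fix $\mu<\la<\la_*$. Let $g$ be the Green function of $\Om_n$ with pole at $\mu$, and let $\cY$ be the real span of the harmonic measures of the bands.

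A function $Y\in\mathbb Zg+\cY$ is constant on each band. Let $q_l(Y)$ be its flux through $I_l$, that is, the integral over both sides of $I_l$ of its derivative along the normal pointing into $\Om_n$, divided by $2\pi$. On $g+\cY$ we have $\sum_lq_l=1$. Let $W_Y$ be the character automorphic function with $|W_Y|=e^{-Y}$ which is positive on $(\mu,0)$, and let $\beta(Y)$ be its character. The map $\beta$ is additive, and $\beta(Y)=0$ if all fluxes are integers.

\begin{definition}
A function $Y\in g+\cY$ is \emph{terminal} if one of its fluxes is $1$, the others are $0$, and $Y\ge0$ on $(\mu,0)$. A real function $f$ on $g+\cY$ is \emph{convex in positive directions} if $t\mapsto f(Y+th)$ is convex for all $Y\in g+\cY$ and all $h\in\cY$, $h\ge0$.
\end{definition}

\begin{lemma}\label{split}
There is a random terminal function $\mathbf Y$, taking finitely many values, such that $f(g)\le\mathbb E f(\mathbf Y)$ for every $f$ which is convex in positive directions. In particular, $\mathbb E\mathbf Y=g$.
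\end{lemma}

\begin{proof}
For $n=0$ take $\mathbf Y=g$. Let $0\le k<i\le n$. We say that $Y\in g+\cY$ is of type $(k,i)$ if
\begin{equation}\label{lin}
Y=0\ \text{on }I_0,\dots,I_k,\qquad q_l(Y)=0\ \text{for }l>k,\ l\ne i,
\end{equation}
and, in addition, $q_k(Y)\ge0$ and $q_i(Y)\ge0$. The function $g$ is of type $(n-1,n)$.

\emph{Claim. If $Y$ is of type $(k,i)$, then $q_l(Y)>0$ for $l<k$, and $Y>0$ on $(\mu,0)$.}

Apply the change of variable $\zeta\mapsto z=1/(\mu-\zeta)$, keeping the names of the bands. It preserves their order and sends the pole to infinity. The interval $(\mu,0)$ becomes the ray to the left of $I_0$. In this variable $2\partial_zY=P/\sqrt R$, where $R$ is the monic polynomial with simple zeros at the $2n+2$ endpoints of the bands, and $P$ is a real monic polynomial of degree $n$. Also
\[
q_l(Y)=\frac1\pi\int_{I_l}\frac{(-1)^{n-l}P(z)}{\sqrt{|R(z)|}}\,dz .
\]
By \eqref{lin}, $P$ has a zero in each of the $k$ gaps between $I_0$ and $I_k$, and a zero inside each of the $n-k-1$ bands $I_l$ with $l>k$, $l\ne i$. The one remaining zero $z_0$ is real. For $l\le k$, exactly $n-l-1$ of the listed zeros lie to the right of $I_l$. So on $I_l$ the integrand has the sign of $z_0-z$.

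Since $q_k\ge0$, we get $z_0>\min I_k$. Hence $q_l>0$ for $l<k$, and $P$ has no zeros to the left of $I_0$. On that ray $Y$ is monotone with limits $+\infty$ and $0$. The claim follows.

The $n$ linear conditions \eqref{lin} have a nonzero solution $h$ in the $(n+1)$-dimensional space $\cY$. A nonconstant function in $\cY$ has positive flux through a band where it attains its minimum, and negative flux through a band where it attains its maximum. So a negative minimum or a positive maximum of $h$ can occur only on $I_i$, and $h$ has constant sign. Take $h\ge0$. Then $q_k(h)>0$ and $q_i(h)<0$.

Consequently, if $Y$ is of type $(k,i)$, the functions of this type on the line $Y+th$ form a compact segment containing $Y$. At one endpoint $q_k=0$, and at the other $q_i=0$. If $k\ge1$, then by the claim the first endpoint is of type $(k-1,i)$ and the second is of type $(k-1,k)$. If $k=0$, both endpoints are terminal.

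Replace $Y$ by a random endpoint with mean $Y$. This does not decrease the mean of $f$. Starting from $g$, after $n$ such steps we arrive at $\mathbf Y$.
\end{proof}

\begin{lemma}\label{dist}
If $Y$ is terminal, then
\[
Y(\la)\le Y(\la_*)+T,\qquad T:=\log\Big(\frac\la{\la_*}\cdot\frac{\la_*-\mu}{\la-\mu}\Big)>0 .
\]
\end{lemma}

\begin{proof}
The function $W=W_Y$ is single valued and has constant modulus on each band. The image of one boundary component winds once around the origin, and the images of the others have winding number zero. By the argument principle, $W$ takes each value outside finitely many circles at most once. So it is univalent.

It is real on $\R_-$, with $W(\mu)=0$ and $W'(\mu)>0$. Hence it maps the upper half plane into itself, and the Nevanlinna representation gives
\[
S(\zeta):=\frac{W(\zeta)}{\zeta-\mu}=a+\int_{\R_+}\frac{d\sigma(t)}{t-\zeta},\qquad a\ge0,\ \sigma\ge0 .
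\]
Thus $|\la|S(\la)\ge|\la_*|S(\la_*)$, which is the required inequality.
\end{proof}

Let $\kappa_n^\al$ be the value at $(\la,\la)$ of the reproducing kernel of $H^2_{\Om_n}(\al)$. For $Y\in\mathbb Zg+\cY$ define
\[
\Gamma(\al,Y)=2Y(\la)+\log\kappa_n^\al-\log\kappa_n^{\al-\beta(Y)},\qquad
f(Y)=\int\varphi(\Gamma(\al,Y))\,d\al,
\]
where $\varphi(t)=(t-2T)_+$.

\begin{lemma}\label{cx}
For $Y\in\mathbb Zg+\cY$ and $h\in\cY$, $h\ge0$, the function $t\mapsto f(Y+th)$ is convex.
\end{lemma}

\begin{proof}
Multiplication by $W_h$ is a contraction from $H^2_{\Om_n}(\al-\beta(h))$ to $H^2_{\Om_n}(\al)$. Hence $\Gamma(\al,h)\ge0$ for all $\al$. Put
\[
A=\Gamma(\al,h),\qquad B=\Gamma(\al-\beta(h),Y),\qquad C=\Gamma(\al-\beta(h)-\beta(Y),h).
\]
Then
\[
A+B=\Gamma(\al,Y+h),\quad B+C=\Gamma(\al-\beta(h),Y+h),\quad A+B+C=\Gamma(\al,Y+2h).
\]
Since $A,C\ge0$ and $\varphi$ is convex,
\[
\varphi(A+B)+\varphi(B+C)\le\varphi(B)+\varphi(A+B+C).
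\]
Integration with respect to the invariant measure $d\al$ gives $2f(Y+h)\le f(Y)+f(Y+2h)$. The same holds for all positive multiples of $h$ and all $Y$. A locally bounded midpoint convex function is convex.
\end{proof}

\begin{proof}[Proof of Lemma \ref{main}]
Let $\mathbf Y_1,\dots,\mathbf Y_m$ be independent copies of $\mathbf Y$, and put $\xi_p=\mathbf Y_p(\la)\ge0$. By Lemma \ref{cx} we can apply Lemma \ref{split} to the $m$ summands of $mg$, one at a time. The character of $\sum\mathbf Y_p$ is trivial, so
\[
f(mg)\le\mathbb Ef\Big(\sum\mathbf Y_p\Big)=2\,\mathbb E\Big(\sum\xi_p-T\Big)_+ .
\]
For $t_p\in[0,T]$ one has $\sum t_p-T\le T^{-1}\sum_{p<p'}t_pt_{p'}$. Indeed, both sides are affine in each variable, and the inequality holds at the vertices of the cube. Taking $t_p=\min(\xi_p,T)$, we get
\[
\Big(\sum\xi_p-T\Big)_+\le\sum(\xi_p-T)_++\frac1T\sum_{p<p'}\xi_p\xi_{p'} .
\]
By Lemma \ref{dist} and the positivity of terminal functions, $(\xi_p-T)_+\le\mathbf Y_p(\la_*)$. Since $\mathbb E\mathbf Y=g$,
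\begin{equation}\label{fin}
f(mg)\le2mg(\la_*)+\frac{m^2g(\la)^2}T .
\end{equation}

Let $n\to\infty$; if there are finitely many gaps, simply take $\Om_n=\Om$. Characters of $\Om$ restrict to $\Om_n$, and the Haar measure goes to the Haar measure. We have $g\uparrow G(\cdot,\mu)$. The character $\beta(g)$, extended by zero to the closed gaps, tends to $\beta_\mu$.

Also $\kappa_n^\al\downarrow\kappa^\al$, the corresponding value for $H^2_\Om(\al)$. Indeed, the norm of a function increases with $n$, and by Harnack's theorem a locally uniform limit of functions from the unit balls of $H^2_{\Om_n}(\al)$ lies in the unit ball of $H^2_\Om(\al)$. All these numbers are bounded from above and away from zero, so their logarithms converge in $L^1(d\al)$.

Thus \eqref{tr} allows us to pass to the limit in \eqref{fin}. Replacing $\kappa^\al$ by $k^\al(\la,\la)$ only shifts the variable of integration in the ratio below, and we obtain
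\[
\int\Big(2mG(\la,\mu)+\log\frac{k^\al(\la,\la)}{k^{\al-m\beta_\mu}(\la,\la)}-2T\Big)_+d\al\le2mG(\la_*,\mu)+\frac{m^2G(\la,\mu)^2}T .
\]
Finally, take $\mu=\mu_N$ and $m=\lfloor N\delta\rfloor$. As $N\to\infty$ we have $T\to\log(\la/\la_*)$, and \eqref{tr} and \eqref{appr} give \eqref{ml}.
\end{proof}

\section{Fourier integral}

\begin{lemma}\label{nolength}
For almost every $\al$ we have $L\big((s(x+0),s(x))\big)=0$ for all $x\in\R$.
\end{lemma}

\begin{proof}
For $\la\in\Lambda$, $\la<\la_*$, put
\[
S_\la(\al)=\liminf_{N\to\infty}\sum_{j=0}^{N-1}\Big(\gamma_{1/N}(\al-\eta j/N,\la)-2\log\frac\la{\la_*}\Big)_+ .
\]
By \eqref{ml} and Fatou's lemma, $\int S_\la\,d\al\le2$. Applying Fatou's lemma once more, along a fixed sequence $\la\to-\infty$, we get $\liminf S_\la(\al)<\infty$ for almost every $\al$.

If $j/N\le x<(j+1)/N$, then $H_{j/N}\supset H_x$ and $H_{(j+1)/N}\subset H_{x+0}$. Hence
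\[
\log\frac{k_x(\la,\la)}{k_{x+0}(\la,\la)}-2\log\frac\la{\la_*}\le S_\la(\al)\qquad\text{for all }x\in[0,1).
\]
The same argument applies to every interval $[l,l+1)$, $l\in\mathbb Z$. So, for almost every $\al$, the conclusion of Lemma \ref{jump}(c) fails for all $x$.
\end{proof}

\begin{lemma}\label{dense}
For every $\al$ the union of the spaces $H_x$ is dense in $L^2_{\partial\Om}$.
\end{lemma}

\begin{proof}
Let $\mathcal L$ be the closure of the union. By Theorem \ref{thW} there are $W_t\in H^\infty_\Om(\eta t)$ with $|W_t|\le1$ and $|W_t(\la_*)|\ge c>0$. The single valued functions
\[
g_t=e^{-it\theta}W_t/(e^{t}W_t(\la_*))
\]
equal $1$ at $\la_*$ and tend to zero uniformly on the boundary as $t\to\infty$. If $F\in H_x$, then $F(1-g_t)/(\la-\la_*)\in H_{x-t}$. So $\mathcal L$ is invariant under the bounded self-adjoint operator of multiplication by $(\xi-\la_*)^{-1}$, and hence under all bounded functions of $\xi$.

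It is also invariant under the bounded single valued function $\exp\big(i\int_{\sE\cap[0,R]}\frac{dt}{t-\la}\big)$. Almost everywhere on $\sE\cap[0,R]$ this function has modulus $e^{-\pi}$ on the upper side and $e^{\pi}$ on the lower side. Therefore $\mathcal L$ is invariant under all bounded functions on the two sides of $\sE$. It contains a function which is nonzero almost everywhere, so $\mathcal L=L^2_{\partial\Om}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
The first statement is Lemma \ref{lv}. Let $\al$ be admissible and satisfy Lemma \ref{nolength}. The map $s\mapsto x(s)=\max\{x:s(x)\ge s\}$ sends the Lebesgue measure on $(0,\infty)$ to $\vk^\al$.

Fix $\la\in\Lambda$. With countably many exceptions, a point $s$ with $x(s)=x$ either lies in the interval $(s(x+0),s(x))$, where $U(\cdot,\la)$ is constant, or equals $s(x)$ and is a point of continuity of $U(\cdot,\la)$. In both cases $U(s,\la)=\psi(x,\la)$, by Lemma \ref{jump}(a). So \eqref{rep} becomes
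\begin{equation}\label{id}
k_x(\la,\la')=\int_{[x,\infty)}\psi(t,\la)\overline{\psi(t,\la')}\,d\vk^\al(t),\qquad\la,\la'\in\Lambda .
\end{equation}
By Lemma \ref{lv}, $|\psi(t,\la)|\le Ce^{t(1-M(\la))}$ locally uniformly in $\la$. By \eqref{kappa}, $\vk^\al([t,\infty))\le Ce^{-2t}$. Hence the integral converges locally uniformly, and \eqref{id} extends analytically to all $\la,\la'\in\Om$.

Since $\langle k_x(\cdot,\la'),k_y(\cdot,\la)\rangle=k_{\max(x,y)}(\la,\la')$, formula \eqref{id} shows that
\[
k_x(\cdot,\la)\mapsto\chi_{[x,\infty)}\overline{\psi(\cdot,\la)}
\]
defines an isometry. By Lemma \ref{dense} it extends to all of $L^2_{\partial\Om}$. The image of $H_x$ lies in $L^2([x,\infty),d\vk^\al)$ and, as $\psi(\cdot,\la_*)=1$, contains all $\chi_{[y,\infty)}$ with $y\ge x$. So it is this whole space, and the isometry is unitary. If $F\in H_x$ is mapped to $f$, then $F(\la)=\langle F,k_x(\cdot,\la)\rangle=(\cF^\al f)(\la)$. Thus $\cF^\al$ is the inverse operator.
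\end{proof}

\begin{remark}
Under DCT the kernels are continuous in $\al$. Then \eqref{conv} holds for every $\al$ and $s(x)$ has no jumps, so Lemmas \ref{strict} and \ref{nolength} are not needed. In this case the argument gives the Fourier integral of \cite{Y} for all characters.
\end{remark}

\begin{proof}[Proof of Theorem \ref{th2}(a)]
We use peak functions, as in the study of distinguished homomorphisms of $H^\infty$ \cite{GG}. Let $\al$ be as in the preceding proof, and suppose that $\vk^\al$ has an atom at $x$. Then $H_x\ominus H_{x+0}$ is spanned by a unit vector $F$. By Lemma \ref{jump}(b), the normalized kernels $k_x(\cdot,\mu)/\|k_x(\cdot,\mu)\|$ converge in norm to $F$, up to unimodular factors, as $\mu\to-\infty$ in $\Lambda$. Hence
\[
W(\mu)\to\langle WF,F\rangle
\]
for every bounded single valued analytic $W$.

Given $R>0$, choose $R'$ such that $\int_{\sE\cap[R,R']}dt/t=\pi$, and put
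\[
W_R(\la)=\exp\Big(i\int_{\sE\cap[R,R']}\frac{dt}{t-\la}\Big).
\]
Then $|W_R|\le e^\pi$ and $W_R(\infty)=1$, so $\langle W_RF,F\rangle=1$. But $W_R\to-1$ locally uniformly in $\C$ as $R\to\infty$. By dominated convergence $\langle W_RF,F\rangle\to-1$, a contradiction.
\end{proof}

\section{Atoms and exceptional characters}

In this section $\sE$ is the set \eqref{ex}. Put $I_0=[0,1]$ and $I_j=[r_j,r_j+r_j^{-3}]$. For $j\ge1$ let $\rho_j$ be the equilibrium measure of $I_j$, and let $C_j$ be the circle $|\la|=r_j^{3/2}$. These circles lie in annuli contained in $\Om$ whose moduli on both sides of $C_j$ tend to infinity. By Harnack's inequality, for a positive harmonic function in $\Om$ the ratio of its maximum and minimum on $C_j$ tends to $1$. We write $\omega$ for the harmonic measure at $\la_*$, and $\mathcal P[u]$ for the Poisson integral in $\Om$.

\begin{lemma}\label{exW}
The domain $\Om$ is regular and of Widom type, and $\sum_j2^j\omega(I_j)<\infty$.
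\end{lemma}

\begin{proof}
For large $j$ put $m_j=\sup_{|\la|\ge2r_j}G(\la,\la_*)$ and $R=2r_{j-1}$. Consider the Green potential of $\rho_j$ in $\{|\la|>R\}$,
\[
w(\la)=\int\log\Big|\frac{\la t-R^2}{R(\la-t)}\Big|\,d\rho_j(t).
\]
It equals $9\cdot2^{j-1}+O(1)$ on $I_j$, where it attains its maximum, and $2^{j-1}+O(1)$ for $|\la|\ge2r_j$. By the maximum principle, $G(\cdot,\la_*)\le m_{j-1}(1-w/\max w)$ for $|\la|>R$. Hence $m_j\le(8/9+o(1))m_{j-1}$ and $\sum m_j<\infty$.

So infinity is regular; the finite boundary points lie in intervals and are regular too. The critical points of $G(\cdot,\la_*)$ lie in the gaps, one in each, and the Widom condition follows. Finally, Jensen's formula in the disk $|\la-r_j|\le r_j/2$ gives $\omega(I_j)\log(r_j^4/2)\le m_{j-1}$.
\end{proof}

Multiplication by a fixed outer function replaces the measure $d\xi/\sqrt\xi$ by $d\xi$ and shifts all characters by a constant. This does not affect Theorem \ref{th2}(b). So from now on the spaces $E^2(\beta)$ are taken with respect to $d\xi$.

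\begin{lemma}\label{exJ}
Let $V$ be an outer function with character $\beta$, and let $l\ge1$. If
\[
\int_\sE\Big(\frac{|V|^2}{(1+\xi)^2}+\frac{(1+\xi)^{2l-2}}{|V|^2}\Big)d\xi<\infty
\]
on both sides of $\sE$, then $d(\beta)\ge l$.
\end{lemma}

\begin{proof}
For $F\in E^2(\beta)$ the function $F/V$ is single valued. The functionals
\[
\mathcal I_m(F)=\int_\sE\big((F/V)(\xi+i0)-(F/V)(\xi-i0)\big)\xi^m\,d\xi,\qquad0\le m<l,
\]
are bounded. They are linearly independent: for a smooth $\phi$ with compact support in $(0,1)$, the function $F=V\int\frac{\phi(t)\,dt}{t-\la}$ lies in $E^2(\beta)$, and $\mathcal I_m(F)=2\pi i\int\phi(t)t^m\,dt$. It remains to show that they vanish on $e^{i\ve\theta}E^2(\beta-\eta\ve)$ for each $\ve>0$.

Let $F$ belong to this space, and put $B=\la^mF/V$. This is a Smirnov class function with integrable boundary values. Each band is an isolated interval, so the classical Smirnov theorem applies near it and gives
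\[
\mathcal I_m(F)=-\lim_{j\to\infty}\oint_{C_j}B\,d\la .
\]
We have $\log|\la^2B|\le Q-\ve M$, where $Q=\mathcal P[\log^+|\xi^2B|]$. If $Q\ge\ve M/2$ on $C_j$ for all large $j$, then the maximum principle gives this inequality throughout $\Om$. That is impossible, since $Q$ is a Poisson integral and $M$ is singular. Hence, by Harnack's inequality, $Q\le\ve M$ on infinitely many $C_j$. On these circles $|B|\le|\la|^{-2}$, so $\mathcal I_m(F)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}(b)]
Since $\int_\sE\xi^2d\xi<\infty$, Lemma \ref{exJ} with $V=1$ and $l=2$ gives a character with $d\ge2$. In a scalar space $L^2(d\vk)$ the jumps of the chain $L^2([x,\infty),d\vk)$ have dimension at most one. This proves the assertion on exceptional characters.

We turn to the atoms. The values $\al_j$ of a character $\al$ on the loops around the bands $I_j$, $j\ge0$, are independent and uniformly distributed. Let $\Pi_0$ be the Green function of the complement of $[0,1]$ with pole at infinity, and let
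\[
\Pi_j(\la)=\int\log|1-\la/t|\,d\rho_j(t),\qquad j\ge1 .
\]
On $I_j$ the function $\Pi_j$ equals a negative constant $-\ell_j$, where $\ell_j=4\cdot2^j+O(1)$. Choose $q_0\in[0,1)$ and then, successively, real numbers $q_j$, so that $q_j\equiv\al_j\pmod1$ for all $j\ge0$ and
\[
w_j:=\sum_{i<j}q_i\Pi_i(r_j)-q_j\ell_j-2^{j-1}\in[-\ell_j/2,\ell_j/2),\qquad j\ge1 .
\]
Given $\al_0,\dots,\al_{j-1}$, the variable $w_j$ is uniformly distributed on this interval. Since $|\Pi_i(r_j)|\le C\ell_j$ for $i<j$, induction gives $|q_j|\le C_1^{\,j}$.

The series $u=\sum q_j\Pi_j$ converges locally uniformly in $\C$, and $e^{u+i\tilde u}$ has character $\al$. The oscillation of $\Pi_i$, $i<j$, on $I_j$ is $O(r_j^{-4})$, and $\Pi_i=O(r_i^{-1/2})$ there for $i>j$. Therefore
\begin{equation}\label{uI}
u=2^{j-1}+w_j+O(1)\quad\text{on }I_j .
\end{equation}
On $C_j$ the oscillation of $\Pi_i$ is $O(r_j^{-1/2})$ for $i\le j$ and $O(r_i^{-1/4})$ for $i>j$. So $u=t_j+o(1)$ on $C_j$, with constants $t_j$.

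By \eqref{uI} and Lemma \ref{exW}, $u$ is integrable with respect to $\omega$. Let $\Om^{(j)}$ be the part of $\Om$ inside $C_j$, let $\mathcal P_j$ be its Poisson integral, and let $h_j$ be the harmonic measure of $C_j$ in it. Then
\[
u-\mathcal P_j[u\chi_\sE]=t_jh_j+o(1),\qquad \mathcal P_j[u\chi_\sE]\to\mathcal P[u].
\]
Since $M$ is constant on $C_j$ up to a factor $1+o(1)$, we have $h_j/h_j(\la_*)\to M$. It follows that $u=\mathcal P[u]+xM$ for some real $x$.

Thus $V=e^{ix\theta}e^{u+i\tilde u}$ is an outer function with character $\al+\eta x$, and $|V|=e^u$ on $\sE$. By \eqref{uI},
\[
\int_{I_j}\big(|V|^2\xi^{-2}+|V|^{-2}\big)\,d\xi\le Ce^{2|w_j|-\ell_j}.
\]
The mean of the right-hand side is at most $C/\ell_j$, which is summable, and $u$ is bounded on $I_0$. So Lemma \ref{exJ} applies with $l=1$ for almost every $\al$, and $d(\al+\eta x)\ge1$. By Theorem \ref{th1}, for almost every $\al$ this jump corresponds to an atom of $\vk^\al$ at $-x$.
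\end{proof}

\end{document}
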